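\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\tH}{\mathbb{H}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
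\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Eisenstein cycles as modular symbols for $\GL_n$ over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every number field, every rank $n\ge2$ and every level $N$, we express the Eisenstein cycles of the principal congruence subgroup of level $N$ of $\GL_n$ as explicit linear combinations of finitely many modular symbols. This extends a theorem of Banerjee and Merel, which concerns the field $\Q$, rank $2$ and odd level. The coefficients are lattice sums over cones defined by relative minima. They arise from the residue at $s=n$ of the Dirichlet series of Hecke operators. In rank $2$ we also obtain closed formulas. Over an imaginary quadratic field, these involve the dilogarithm and division values of the function $\wp$.
\end{abstract}

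\maketitle

\section{Introduction}

Let $K$ be a number field of degree $r$, with ring of integers $\sO$. Let $L$ be a projective $\sO$-module of rank $n\ge2$, for instance $\sO^n$, and let $V=L\otimes K$. For an integer $N\ge1$, let $\Gamma$ be the kernel of $\GL(L)\to\GL(L/NL)$.

The Steinberg module $\St(V)$ is the real vector space generated by symbols $[v_1,\dots,v_n]$, with $v_i\in V-\{0\}$, subject to the following relations \cite{AR,LSz}. The symbols are alternating, depend only on the lines $Kv_i$, vanish when the $v_i$ are dependent, and satisfy $\sum_{i=0}^n(-1)^i[v_0,\dots,\widehat{v_i},\dots,v_n]=0$. The space of \emph{modular symbols} is $\M=\St(V)_\Gamma$. We write $\xi(A)\in\M$ for the class of a basis $A$ of $V$. The boundary map is
\[
\delta:\M\to\B=\Big(\bigoplus_{D}\St(V/D)\Big)_\Gamma,\qquad
\xi(v_1,\dots,v_n)\mapsto\sum_i(-1)^{n-i}[v_1,\dots,\widehat{v_i},\dots,v_n]_{V/Kv_i},
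\]
where $D$ runs through the lines of $V$. We write $\fa\sim1$ when the ideal $\fa$ has a generator congruent to $1$ modulo $N$. The Hecke operator $T_\fa$ then acts on $\M$ and on $\B$.

If $K=\Q$, $n=2$ and $N\ge3$, then $\M$ is the first homology of $X(N)$ relative to the cusps, and the \emph{Eisenstein cycles} have three equivalent descriptions. They form the Hecke-stable complement of $\ker\delta$. They satisfy $T_l=1+l$ for the primes $l\sim1$. They are the classes on which all cusp forms have integral zero. For $N$ odd, Banerjee and Merel \cite{BM} wrote them as sums $\sum_\gamma F(\gamma^{-1}P)\xi(\gamma)$, with $F$ a product of two cotangents, and deduced a formula for the Manin--Drinfeld retraction. In higher rank the three descriptions are no longer equivalent. We determine all three spaces, for all $K$ and $n$.

Let us compare this with earlier work. Explicit Eisenstein cycles are known for $\Gamma_0(N)$ when $N$ is an odd prime \cite{Me2}, and more generally odd and squarefree \cite{Kr}. For subgroups of finite index of $\SL_2(\Z)$, Banerjee and Merel \cite{BM2} express the coefficients through Kloosterman zeta functions. Banerjee and Vishwakarma \cite{BV} consider rank $2$ over the five Euclidean imaginary quadratic fields. Their coefficients are integrals of Eisenstein series, which they leave unevaluated. For $n\ge3$, rational Hecke-stable decompositions are known to exist by the theory of Eisenstein cohomology \cite{LS,Fr}, but we know of no formula in terms of modular symbols. The cocycles of Sczech and their generalizations \cite{BCG} lie in degree $n-1$, whereas our cycles are Poincar\'e dual to classes of top degree.

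The proof in \cite{BM} rests on Merel's formulas for Hecke operators on Manin symbols (see \cite{Me1}). We construct an analogue of those formulas in any rank, from the relative minima of Minkowski \cite{Mi} and Voronoi. The series $\sum T_\fa\Nm(\fa)^{-s}$ then becomes a zeta function of cones, in the manner of Shintani, and its residue at $s=n$ produces the Eisenstein cycles.

We view a linear map $X:V\to K^k$ as a $k$-tuple of rows $X_i\in V^*$, and we write $X^{(i)}$ for $X$ without its $i$-th row. Suppose that $X$ is surjective. Let $\Nm(X)$ be the covolume of $XL$ relative to $\sO^k$. Let $\langle X\rangle$ be the class of the basis of $V/\ker X$ dual to the rows. It lies in $\M$ if $k=n$, and in $\B$ if $k=n-1$. Thus $\delta\langle X\rangle=\sum_i(-1)^{n-i}\langle X^{(i)}\rangle$.

Identify $K_\R=K\otimes\R$ with $\R^r$ by a basis of $\sO$, and give it the sup norm. Let $X:V_\R\to K_\R^n$ be a $K_\R$-linear isomorphism, and define $\Nm(X)$ as before. For $v,v'\in L$, write $v<_iv'$ if $\|X_iv\|<\|X_iv'\|$. Ties are broken by composing $X$ with the map which adds $\sum_k\epsilon^kx_k$ to every coordinate of $x\in\R^{rn}$, for $\epsilon>0$ small enough. A \emph{frame} is a basis $A=(v_1,\dots,v_n)$ of $V$ contained in $L$. It is \emph{minimal for $X$} if $v_j<_iv_i$ whenever $j\neq i$, and no nonzero $v\in L$ satisfies $v<_iv_i$ for all $i$. Set
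\[
c(X,A)=\frac1{2^nn!}\sum_\sigma\sgn(\sigma),
\]
where $\sigma$ runs through the permutations of the rows such that $A$ is minimal for $\sigma X$. Set $c(X,A)=0$ if $X$ is singular. For $w\in(V^*)^{n-1}$, define
\[
\Phi(w,A)=\int_{\{\ell\in V_\R^*\,:\,\Nm(w,\ell)\le1\}}c((w,\ell),A)\,d\ell,
\]
where $L^*=\Hom(L,\sO)$ has covolume $1$ for $d\ell$.

A \emph{test function} is a finite linear combination of characteristic functions of cosets of lattices. A test function on $V^*$ has a mean value $\int\psi$, normalized by $\int1_{L^*}=1$. For a test function $\psi$ on $(V^*)^{n-1}$, let $\psi^0$ be obtained by applying $\psi\mapsto\psi-(\int\psi)1_{L^*}$ in each row. Define
\[
F(\psi,A)=n\lim_{t\to\infty}\sum_{\|w_1\|,\dots,\|w_{n-1}\|\le t}\psi^0(w)\,\Phi(w,A),
\]
for any norm on $V^*_\R$. For $P:V\to K^{n-1}$ surjective, let $\phi_P$ be $N^{-rn}\Nm(P)^n$ times the characteristic function of $P+N\Hom(L,PL)$, and let
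\[
\sE_P=\sum_{A\bmod\Gamma}F(\phi_P,A)\,\xi(A).
\]
This sum over frames is finite. When $K=\Q$, the function $\Phi$ is piecewise rational. If moreover $n\le3$, only the bases of $L$ occur, that is, only Manin symbols.

The space $\B$ is a direct sum of spaces of modular symbols of rank $n-1$. It carries an invertible operator $\Lambda$, given by the Euler product \eqref{Lambda} of Hecke operators of rank $n-1$. This operator plays the role of the numbers $L(\chi)$ of \cite{BM}.

\begin{theorem}\label{main}
Let $K$, $n$, $L$ and $N$ be arbitrary.

1) The limit defining $F$ exists, and $\langle P\rangle\mapsto\sE_P$ defines a linear map $\sE:\B\to\M$.

2) The kernel of $\delta$ has a unique Hecke-stable complement $E$, which is defined over $\Q$. The map $\sE$ restricts to a Hecke-equivariant isomorphism $\delta\M\to E$. In particular the cycles $\sum_i(-1)^{n-i}\sE_{X^{(i)}}$ span $E$.

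3) The retraction $R:\M\to\ker\delta$ with kernel $E$ is $R=1-\sE\Lambda^{-1}\delta$.
\end{theorem}

We turn to the other two descriptions. Modular symbols are cycles of dimension $n-1$. Cuspidal cohomology vanishes below the degree $r_1\lfloor n^2/4\rfloor+r_2n(n-1)/2$, where $(r_1,r_2)$ is the signature of $K$ \cite[Lemme 3.14]{Cl}. So cusp forms impose no condition outside the cases listed in part 2) below. Sending a basis to its dual identifies the modular symbols of $L$ with those of $L^*$. We denote by $\delta'$, $E'$, $R'$ the objects obtained in this way from $L^*$.

\begin{theorem}\label{eigen}
1) Define $\Pi_1=1$ and $\Pi_n=\sE\Lambda^{-1}\Pi_{n-1}\delta$, where $\Pi_{n-1}$ acts on each summand of $\B$. Then $\Pi_n$ is a projector onto the space of all $x\in\M$ such that
\[
T_\fp x=(1+q+\dots+q^{n-1})x,\qquad q=\Nm(\fp),
\]
for every prime $\fp\sim1$.

2) Let $N\ge3$. The space of classes on which all cusp forms have integral zero is $E$ if $n=2$ and $K$ is $\Q$ or imaginary quadratic. It is $E+E'=\ker RR'$ if $n=3$ and $K=\Q$.
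\end{theorem}

In rank $2$, the series $F$ can be replaced by closed formulas. Let $K$ be $\Q$ or an imaginary quadratic field, of discriminant $d_K$. Let $N\ge3$ and $V=K^2$, and let $\Nm(L)$ be the covolume of $L$ relative to $\sO^2$. Put $e(x)=\exp(2\pi ix)$ if $r=1$, and $e(x)=\exp(4\pi i\im(x)/\sqrt{|d_K|})$ if $r=2$. The hyperbolic space $\tH=\{(z,y)\in K_\R\times\R_{>0}\}$ is oriented by $dy\wedge dx$, where $dx$ is the usual volume form of $\R$ or $\C$.

Fix a $\Gamma$-invariant tessellation of $\tH$ by ideal polygons or polyhedra with vertices in ${\bf P}^1(K)$, finite modulo $\Gamma$; one exists by \cite{EP}. Mark a vertex $m(t)$ of each cell $t$, equivariantly. For a face $f$ of $t$, oriented as a part of $\partial t$, let $t_f$ be the cell on the other side.

Let $Q\neq\{0\}$ be an orbit of $\Gamma$ in $V/L$, for instance a point of order $N$. If $K=\Q$ and $f$ goes from $Kv_1$ to $Kv_2$, with $v_j\in L$, put
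\[
G_Q(f)=\sgn\det(v_1,v_2)\sum_{a_1v_1+a_2v_2\in Q}\overline{B_1}(a_1)\overline{B_1}(a_2).
\]
Here $(a_1,a_2)\in(K/\sO)^2$, and $\overline{B_1}$ is the first periodic Bernoulli function, with $\overline{B_1}(0)=0$. If $K$ is imaginary, cut the faces into triangles. For the triangle $f=(Kv_0,Kv_1,Kv_2)$, with $v_j\in L$ and $v_0+v_1+v_2=0$, put
\[
G_Q(f)=\sum_{a_1v_1+a_2v_2\in Q}\sL(a_1,a_2),\qquad
\sL(a_1,a_2)=\frac1{|H|}\sum_{x\in H}\mathcal D\Big(\frac{\wp(x+a_2)-\wp(x)}{\wp(x+a_1)-\wp(x)}\Big).
\]
Here $\wp$ is attached to the lattice $\sO$, and $H\subset K/\sO$ is any finite subgroup such that $a_1,a_2\in2H$. The function $\mathcal D$ is the Bloch--Wigner dilogarithm, taken to be $0$ when its argument is $0$, $1$, $\infty$ or undefined. Finally, for a vertex $\alpha$ of $t$, put
\[
Z_Q(t,\alpha)=\sum_{w\in L^*,\ \ker w=\alpha}\psi_Q(w)\area_w(t),\qquad
\psi_Q(w)=\frac{|d_K|}{4\pi^2\Nm(L)}\sum_{u\in Q}e(w(u)),
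\]
where $\area_w(t)$ is the Euclidean measure of a high horizontal section of $gt$, for $g\in\SL_2(K)$ with second row $w$. This is a finite combination of values at $2$ of partial zeta functions of $K$.

\begin{theorem}\label{closed}
The modular symbols
\[
\sG_Q=\sum_{t\bmod\Gamma}\Big(\frac12\sum_{f\subset\partial t}G_Q(f)\,\{m(t),m(t_f)\}+\sum_{\alpha\in t}Z_Q(t,\alpha)\,\{m(t),\alpha\}\Big)
\]
are Eisenstein cycles, and they span $E$.
\end{theorem}

For $K=\Q$ the periods $G_Q$ are classical \cite{St}. We include that case in order to recover the cycles of \cite{BM} (Remark \ref{recover}). For $K=\Q(i)$ and $K=\Q(\sqrt{-3})$, at prime level, Goncharov \cite{Go} mapped the triangles of the tessellation to the Bloch complex. The integral $I$ of Section \ref{periods} is a form of the Chow dilogarithm that he uses. The average over $H$ is adapted from Brunault's triangulation of the three-term relation in $K_2$ \cite{Br}.

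We do not obtain closed formulas for $n\ge3$, where the coefficients remain convergent series. We treat only constant coefficient systems.

\section{Modular symbols and minimal frames}

After the perturbation used to break ties, the norm of the $i$-th coordinate of $Xv$ is a polynomial in $\epsilon$, for $\epsilon$ small. Its nonconstant coefficients are the coordinates of $Xv$ or of $-Xv$. Hence $<_i$ is a total order on $(L-\{0\})/\pm1$. Whether $v<_iv'$ is decided by the signs of finitely many rational linear forms, each involving a single row of $X$. In particular the orders do not change when a row is multiplied by a positive number.

\begin{prop}\label{cones}
1) The frames that are minimal for some $X$ generate sublattices of bounded index in $L$. Hence they form finitely many orbits under $\Gamma$. The index is $1$ if $K=\Q$ and $n\le3$.

2) The set of $X$ for which a given frame $A$ is minimal is a finite disjoint union of products $C_1\times\dots\times C_n$ of relatively open rational polyhedral cones in $V^*_\R-\{0\}$. On this set $\Nm(X)\gg\prod_i\|X_i\|^r$.
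\end{prop}

\begin{proof}
Put $b_i=\max_j\|X_iv_j\|$; this is a norm of the row $X_i$. If $A$ is minimal, the box $\{\|x_i\|<b_i\}$ contains no nonzero point of $XL$. The convex body theorem gives $\Nm(X)\ge\prod b_i^r$. The product of $\Nm(X)$ and the index is $|N_{K/\Q}\det(X_iv_j)|\ll\prod b_i^r$, so the index is bounded. If $K=\Q$ and $n\le3$, we use Minkowski's theorem \cite{Mi}: for a lattice in general position, $n$ independent points lying on the $n$ pairs of faces of an empty box form a basis. It applies to the perturbed lattice, for $\epsilon$ small and generic.

For 2), it suffices to show that minimality can be tested on a finite set of vectors $v$, independent of $X$. Scale the rows so that all $b_i=1$. Then $X$ lies in a compact set, in which we allow singular maps, with $\Nm(X)=0$. If $\Nm(X)\le1/2$, some nonzero $v\in L$ satisfies $\|Xv\|<1$ and excludes minimality. By compactness, finitely many $v$ suffice for all these $X$. If $\Nm(X)\ge1/2$, then $X^{-1}$ is bounded, and the vectors with $\|Xv\|\le1$ lie in a fixed finite set.
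\end{proof}

When $K=\Q$, we can cut $C_n$ into simplicial cones. Thus, on each of finitely many products of cones, $\Phi(w,A)$ is a linear combination of functions $1/\prod_{j=1}^n\det(w,\ell_j)$, with fixed rows $\ell_j\in V^*$.

The next proposition replaces the continued fraction expansion. Its combinatorial step is Scarf's replacement argument \cite{Sc}.

\begin{prop}\label{reduction}
For every isomorphism $X:V\to K^n$, we have
\[
\langle X\rangle=\sum_Ac(X,A)\,\xi(A).
\]
The sum is finite. If $XL\subset\sO^n$, it has $O(\log^n(2\Nm X))$ nonzero terms.
\end{prop}

\begin{proof}
Since $\langle\sigma X\rangle=\sgn(\sigma)\langle X\rangle$, we must show that $\langle X\rangle$ is the sum of the minimal frames, their vectors being taken up to sign. Identify $V$ with $K^n$ by $X$. Choose an integer $m\ge1$ such that $S_0=\{me_1,\dots,me_n\}\subset L$. Let $S_1$ be the set of nonzero vectors of $L$ of norm at most $\|m\|$, up to sign. Let $S$ be $S_0$ or $S_1$.

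Let $J\subset\{1,\dots,n\}$ be nonempty. Call a nonempty subset $\tau\subset S$ \emph{$J$-free} if no $v\in S$ satisfies $v<_j\max_j\tau$ for all $j\in J$. Each element of such a set is equal to $\max_j\tau$ for some $j\in J$. Let $s_J(\tau)$ be the tuple $(\max_j\tau)_{j\in J}$. We work with oriented chains of the full simplex on $S$, in which a tuple with a repetition is zero. Let $C_J$ be the sum of the $s_J(\tau)$ over the $J$-free sets with $|J|$ elements. For $|J|\ge2$ and $i\in J$, let $\partial_i$ delete the entry of index $i$. We claim that
\begin{equation}\label{scarf}
\partial_iC_J+C_{J-\{i\}}=\sum_\tau\partial_is_J(\tau),
\end{equation}
where $\tau$ runs through the $J$-free sets with $|J|-1$ elements.

Each term on the left is $s_{J-\{i\}}(\tau)$ for such a set $\tau$. Conversely, take $\tau$ such that $s_{J-\{i\}}(\tau)$ has no repetition, and let
\[
S'=\{v\in S: v<_j\textstyle\max_j\tau\text{ for all }j\in J-\{i\}\}.
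\]
If $S'$ is empty, then $\tau$ occurs in $C_{J-\{i\}}$ and not in $\partial_iC_J$. Otherwise $\tau$ does not occur in $C_{J-\{i\}}$. In that case the least element of $S'$ for $<_i$ is the only $v\notin\tau$ such that $\tau\cup\{v\}$ is $J$-free with $i$-th maximum $v$. So $\tau$ occurs once in $\partial_iC_J$. This proves \eqref{scarf}.

Take the alternating sum of \eqref{scarf} over $i$. The right side vanishes, as each $s_J(\tau)$ has a repetition. Hence $J\mapsto(-1)^{|J|-1}C_J$ is a chain map on the simplex $\{1,\dots,n\}$, and it sends vertices to vertices.

Suppose that $k\notin J$. If $\tau$ is $J$-free, then $\max_j\tau\le_jme_k$ for some $j\in J$, so $\tau$ lies in the hyperplane $x_j=0$. Therefore $C_J$ is carried by the complex of the subsets of $S_1$ contained in one of the hyperplanes $x_j=0$, $j\in J$. This complex increases with $J$, and it is a cone with apex $me_k$. By the acyclic carrier theorem, the chain maps attached to $S_0$ and $S_1$ are homotopic on the boundary of the simplex, through chains of non-spanning tuples. So, for $J=\{1,\dots,n\}$, the difference $C_J(S_1)-C_J(S_0)$ is a sum of dependent tuples and of a cycle. That cycle is a boundary in the full simplex. Hence the two chains have the same image in $\St(V)$.

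Now $C_J(S_0)=(me_1,\dots,me_n)$. A minimal frame has $b_i\le\|m\|$, since $me_i$ is not in its open box. It follows that the independent tuples of $C_J(S_1)$ are exactly the minimal frames. This proves the formula.

If $XL\subset\sO^n$, take $m=\Nm(X)$; then $1\le b_i\le\|m\|$. The boxes for which the integers $\lfloor\log_2b_i\rfloor$ are given all lie in the double of any one of them. That double contains at most $5^{rn}$ lattice points, whence the bound.
\end{proof}

\section{The function $F$ as a residue}

For a test function $\phi$ on $(V^*)^n$, let $\phi^{(i)}$ be the function on $(V^*)^{n-1}$ obtained by taking the mean in the $i$-th row. Set
\[
\zeta(\phi,A,s)=\sum_X\phi(X)\,c(X,A)\Nm(X)^{-s}.
\]
By Proposition \ref{cones}, this series converges absolutely for $\mathrm{Re}(s)>n$.

\begin{prop}\label{residue}
The limit defining $F$ exists and does not depend on the norm. The function $\zeta(\phi,A,s)$ extends to a neighbourhood of $s=n$, with at most a simple pole, and
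\[
\Res_{s=n}\zeta(\phi,A,s)=\sum_i(-1)^{n-i}F(\phi^{(i)},A).
\]
In particular $F(\psi,A)=\Res_{s=n}\zeta(\psi\otimes1_{L^*},A,s)$.
\end{prop}

\begin{proof}
We may assume that $\phi=\phi_1\otimes\dots\otimes\phi_n$, where each factor is $1_{L^*}$ or has mean zero. Both $\zeta$ and the right side are alternating in the factors, so they vanish if two factors are equal to $1_{L^*}$. We may therefore assume that $\phi_1,\dots,\phi_{n-1}$ have mean zero. We must show that $F(\phi_1\otimes\dots\otimes\phi_{n-1},A)$ exists, and that its product with $\int\phi_n$ is the residue. For this we may replace $c(\cdot,A)$ by the characteristic function of a product of cones $\prod C_i$, as in Proposition \ref{cones}.

Let $t_0>0$ be smaller than the norm of every nonzero point in the supports of the $\phi_i$. Put $C_i'=\{x\in C_i:\|x\|\ge t_0\}$. Let $f_s$ be equal to $\Nm^{-s}$ on $\prod C'_i$ and to $0$ elsewhere. Tile $V_\R^*$ by \emph{blocks}, the translates of a half-open fundamental parallelotope for a common period lattice of the $\phi_i$. The measure
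\[
\nu_i=\sum_x\phi_i(x)\,\mathrm{Dirac}_x-\Big(\int\phi_i\Big)d\ell
\]
has mass zero on every block.

The function $\Nm^{-s}$ is smooth on $\prod(\overline{C_i}-\{0\})$ and homogeneous of degree $-rs$ in each row. Each differentiation in a row lowers the degree in that row by one. Let $U_1,\dots,U_n$ be blocks at distances $t_1,\dots,t_n$ from the origin. Put $\varepsilon_i=0$ if $U_i$ meets the topological boundary of $C'_i$ in $V^*_\R$, and $\varepsilon_i=1$ otherwise. The mean value theorem, applied in the rows with $\varepsilon_i=1$, gives
\[
\int_{U_1\times\dots\times U_n}f_s\,d\nu_1\cdots d\nu_n\ll\prod_i(1+t_i)^{-r\mathrm{Re}(s)-\varepsilon_i}.
\]
Within distance $t$ there are $O(t^{rn})$ blocks, and $O(t^{rn-1})$ of them have $\varepsilon_i=0$. So the sum of these integrals converges normally near $s=n$. Up to a holomorphic function, $\zeta$ is thus equal to
\[
\Big(\int\phi_n\Big)\int\Big(\int f_s(w,\ell)\,d\ell\Big)d\nu_1\cdots d\nu_{n-1}.
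\]
In polar coordinates, for $w\in\prod_{i<n}C'_i$,
\[
\int f_s(w,\ell)\,d\ell=\frac{t_0^{r(n-s)}}{s-n}\Phi_s(w),\qquad
\Phi_s(w)=\frac1r\int_{\theta\in C_n,\ \|\theta\|=1}\Nm(w,\theta)^{-s}d\theta.
\]
The same coordinates show that $\Phi_n(w)$ is $n$ times the volume of $\{\ell\in C_n:\Nm(w,\ell)\le1\}$.

The block estimate applies to $\Phi_s$ in $n-1$ rows. Hence its sum by blocks is holomorphic near $s=n$. At $s=n$ this sum is the limit defining $F$. Indeed the sphere of radius $t$ meets $O(t^{rn-1})$ blocks, each of weight $O(t^{-rn})$.

For the last assertion, note that $(1_{L^*})^0=0$, so that only the term $i=n$ remains.
\end{proof}

\section{Hecke operators and the cycles $\sE_P$}

Put $G=L/NL$. Consider the pairs $(M,\iota)$, where $M$ is a projective $\sO$-module of rank $n$ and $\iota:M/NM\to G$ is an isomorphism. By Steinitz's theorem and strong approximation for $\SL_n$, such a pair is determined up to isomorphism by its determinant. So the isomorphism classes form a torsor under the ray class group $\mathrm{Cl}_N$, taken without sign conditions. Let $\M(G)$ and $\B(G)$ be the direct sums, over these classes, of the spaces $\M$ and $\B$ attached to $M$. We also use $\M(G)$ in rank $1$, where $\St=\R$.

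All ideals indexing Hecke operators are prime to $N$. The operator $T_\fa$ keeps the symbol and replaces $M$ by the sum of its sublattices $M'$ of index $\fa$, each with the restriction of $\iota$. Here index $\fa$ means that $\det M'=\fa\det M$. The operator $T_{\fp,j}$ is defined likewise by the condition $M/M'\simeq(\sO/\fp)^j$. These operators commute with each other and with $\delta$, and $T_\fa$ permutes the summands according to the class of $\fa$. The map $\fa\mapsto T_\fa$ is multiplicative on coprime ideals, and Tamagawa's identity \cite{Ta} reads
\begin{equation}\label{tamagawa}
\sum_{k\ge0}T_{\fp^k}u^k=\Big(\sum_{j=0}^n(-1)^jq^{j(j-1)/2}T_{\fp,j}u^j\Big)^{-1},\qquad q=\Nm(\fp).
\end{equation}
There are $O(\Nm(\fa)^{n-1+\varepsilon})$ sublattices of index $\fa$. By Propositions \ref{cones} and \ref{reduction}, the space $\M(G)$ is finite dimensional, and on it
\begin{equation}\label{bound}
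\|T_\fa\|\ll_\varepsilon\Nm(\fa)^{n-1+\varepsilon}.
\end{equation}

\begin{prop}\label{hecke}
For $\fk\in\mathrm{Cl}_N$, the series $\sum_{\fa\in\fk}T_\fa\Nm(\fa)^{-s}$, acting on $\M(G)$, has at most a simple pole at $s=n$. Its residue $\rho_\fk$ vanishes on $\ker\delta$. The map $\sE$ is well defined, and $\rho_1=\sE\delta$ on $\M$.
\end{prop}

\begin{proof}
It is enough to consider the summand attached to $L$. The sublattices of $L$ with index in $\fk$ are all isomorphic to one pair $(M,\iota)$, whose automorphism group we call $\Gamma_M$. Let $\Delta$ be the set of maps $M\to L$ which reduce to $\iota$ modulo $N$. These sublattices correspond to the injective elements of $\Delta$, modulo $\Gamma_M$.

We apply the preceding sections to $M$. For a $\Gamma_M$-invariant test function $\phi$, Proposition \ref{reduction} gives
\[
\Sigma(\phi,s):=\sum_{X\bmod\Gamma_M}\phi(X)\Nm(X)^{-s}\langle X\rangle=\sum_{A\bmod\Gamma_M}\zeta(\phi,A,s)\,\xi(A),
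\]
where $X$ runs through the isomorphisms $M\otimes K\to K^n$. We have used that $c(X\gamma,A)=c(X,\gamma A)$, and that $\Gamma_M$ acts freely on these isomorphisms and on frames. For an isomorphism $Y:V\to K^n$, we obtain
\[
\sum_{\fa\in\fk}\Nm(\fa)^{-s}T_\fa\langle Y\rangle=\Nm(Y)^s\,\Sigma(1_{Y\Delta},s).
\]

Put $\phi_P=N^{-rn}\Nm(P)^n1_{P\Delta}$ and $\sE^\fk_P=\sum_AF(\phi_P,A)\xi(A)$. For $\fk=1$ and $M=L$, these are the $\phi_P$ and $\sE_P$ of the introduction. Write $YL\cap Ke_i=\fb e_i$. The fibres of $Y\Delta\to Y^{(i)}\Delta$ are cosets of $N\Hom(M,\fb)$, of mean $N^{-rn}\Nm(\fb)^{-n}$. Moreover $\Nm(Y)=\Nm(\fb)\Nm(Y^{(i)})$. Hence $\Nm(Y)^n(1_{Y\Delta})^{(i)}=\phi_{Y^{(i)}}$. By Proposition \ref{residue}, the pole is at most simple and
\[
\rho_\fk\langle Y\rangle=\sum_i(-1)^{n-i}\sE^\fk_{Y^{(i)}}.
\]

It remains to see that $\langle P\rangle\mapsto\sE_P^\fk$ is well defined on $\B$. It is invariant under $\Gamma$, since $\gamma\Delta=\Delta$. The surjections with the same kernel as $P$ are the $gP$, for $g\in\GL_{n-1}(K)$. We have $\sE^\fk_{gP}=\Res_{s=n}\Sigma(\phi_{gP}\otimes1_{M^*},s)$. The substitution $w\mapsto gw$ produces a factor $|N_{K/\Q}\det g|^{n-s}$, which does not affect the residue. Therefore
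\[
\sE^\fk_{gP}=\Res_{s=n}\sum_{(w,\ell)\bmod\Gamma_M}\phi_P(w)1_{M^*}(\ell)\Nm(w,\ell)^{-s}\langle(gw,\ell)\rangle.
\]
The basis dual to $(gw,\ell)$ consists of the basis of $\ker\ell$ dual to $gw$, followed by a vector independent of $g$. So a relation $\sum a_j\langle g_jP\rangle=0$ in $\St(V/\ker P)$ implies $\sum a_j\langle(g_jw,\ell)\rangle=0$ for each $(w,\ell)$. Hence it implies $\sum a_j\sE^\fk_{g_jP}=0$.
\end{proof}

\section{Boundaries and the retraction formula}

Let $D$ be a line of $M\otimes K$. It gives a free direct summand $C=\iota(M\cap D)$ of $G$, of rank $1$, and two pairs $(M\cap D,\iota)$ and $(M/M\cap D,\iota)$. Any two pairs with targets $C$ and $G/C$ arise in this way. Any isomorphisms between such pairs lift to $(M,\iota)$, because $M\cap D$ is a direct summand and homomorphisms between projective modules lift from modulo $N$. Therefore
\begin{equation}\label{levi}
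\B(G)=\bigoplus_C\M(C)\otimes\M(G/C).
\end{equation}
Let $\kappa$ be the residue at $1$ of the zeta function of a ray class modulo $N$. It does not depend on the class. Define, on $\B(G)$,
\begin{equation}\label{Lambda}
\begin{aligned}
\Lambda&=\kappa\sum_\fc\Nm(\fc)^{-n}\,T_\fc^{-1}\otimes T_\fc\\
&=\kappa\prod_{\fp\nmid N}\Big(\sum_{j=0}^{n-1}(-1)^jq^{j(j-1)/2-jn}\,T_\fp^{-j}\otimes T_{\fp,j}\Big)^{-1}.
\end{aligned}
\end{equation}
On $\M(C)$, the operator $T_\fc$ is the translation by the class of $\fc$. By \eqref{bound} and \eqref{tamagawa} in rank $n-1$, the series converges absolutely and is equal to the product. The factors are invertible and of the form $1+O(q^{-2+\varepsilon})$. So $\Lambda$ is invertible. It preserves the summand $\B$.

\begin{prop}\label{boundary}
We have $\delta\sE(b)=\Lambda b$ for all $b\in\delta\M$.
\end{prop}

\begin{proof}
A sublattice $M'$ of $M$ meets $D$ in $\fb(M\cap D)$ for some ideal $\fb$. Its image $\overline{M'}$ in $M/M\cap D$ has some index $\fc$. The number of $M'$ with given $\fb$ and $\overline{M'}$ is the order of $\Hom(\overline{M'},\sO/\fb)$, which is $\Nm(\fb)^{n-1}$. Hence, on $\B(G)$,
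\begin{equation}\label{heckeB}
T_\fa=\sum_{\fb\fc=\fa}\Nm(\fb)^{n-1}\,T_\fb\otimes T_\fc.
\end{equation}
If $\fb\fc\sim1$, then $T_\fb=T_\fc^{-1}$ on $\M(C)$. Summing first over $\fb$, we see that $\sum_{\fa\sim1}T_\fa\Nm(\fa)^{-s}$ has residue $\Lambda$ on $\B$. Since $\delta$ commutes with the Hecke operators, $\delta\sE\delta=\delta\rho_1=\Lambda\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part 1) is contained in Propositions \ref{residue} and \ref{hecke}. By Proposition \ref{boundary}, $\Lambda$ restricts to an automorphism of $\delta\M$, and $\sE\Lambda^{-1}$ is a section of $\delta:\M\to\delta\M$. Its image is $E=\rho_1\M$. This gives part 3). As $\rho_1=\sE\delta$ commutes with the Hecke operators, $E$ is Hecke-stable and $\sE$ is equivariant on $\delta\M$.

Any Hecke-stable complement $E_1$ of $\ker\delta$ is stable under $\rho_1$. So it contains $\rho_1E_1=\rho_1\M=E$, and is equal to $E$. Thus $R$ is the only projector onto $\ker\delta$ that commutes with the $T_\fa$. These conditions are linear equations with rational coefficients, so $R$ is rational.
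\end{proof}

\section{Eisenstein eigenvectors and cusp forms}

\begin{prop}\label{noeigen}
No nonzero $x\in\ker\delta\otimes\C$ satisfies $T_\fp x=(1+q+\dots+q^{n-1})x$ for all primes $\fp\sim1$.
\end{prop}

\begin{proof}
Otherwise there is such an $x$ in $\M(G)\otimes\C$ which is killed by $\delta$ and is an eigenvector of all the $T_{\fp,j}$. Write $T_\fa x=t_\fa x$. For a character $\chi$ of $\mathrm{Cl}_N$, put $L(s,\chi)=\sum\chi(\fa)t_\fa\Nm(\fa)^{-s}$. By Proposition \ref{hecke}, these functions are holomorphic at $s=n$.

By \eqref{tamagawa} and \eqref{bound}, their Euler factors are continuous and nonzero for real $s\ge n$. The factor of $\prod_\chi L(s,\chi)$ at $\fp$ is $1+|\mathrm{Cl}_N|\,q^{n-1-s}+O(q^{-3/2})$ if $\fp\sim1$, and $1+O(q^{-3/2})$ otherwise. Since $\sum_{\fp\sim1}q^{-1}$ diverges, the product is unbounded as $s\to n^+$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eigen}]
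We show by induction that $\Pi_n$ is the spectral projector of the operators $T_\fp$, $\fp\sim1$, for the given eigenvalues, and that they act by scalars on its image. This is clear for $n=1$. By \eqref{heckeB}, $T_\fp=q^{n-1}+1\otimes T_\fp$ on $\B$. So $\Pi_{n-1}$ is the corresponding spectral projector on $\B$, and it preserves $\delta\M$. The equivariant isomorphism $\sE\Lambda^{-1}:\delta\M\to E$ carries it to the spectral projector on $E$. On $\ker\delta$ the spectral projector is zero, by Proposition \ref{noeigen}. This proves 1).

For 2), let $E_0$ be the annihilator of the cusp forms. It is stable under all the Hecke operators acting on $\M$. If $n=2$, integration is a perfect pairing between $\ker\delta$ and the real cuspidal harmonic $1$-forms. This is classical for $K=\Q$, and due to Harder \cite{Ha} otherwise. So $E_0$ is a Hecke-stable complement of $\ker\delta$, and $E_0=E$.

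Let $n=3$ and $K=\Q$. Then $\M=\HH_2(\overline Y,\partial\overline Y,\R)$, where $\overline Y$ is the Borel--Serre compactification. We use two results of Lee and Schwermer \cite{LS}. First, interior and cuspidal cohomology coincide. So cusp forms pair perfectly with the kernel of $\M\to\HH_1(\partial\overline Y,\R)$. Second, $\HH_1(\partial\overline Y,\R)$ is an extension of the first homology of the Tits building modulo $\Gamma$ by a sum of copies of $\HH_1(X(N),\R)$, one for each orbit of lines or planes. The pair $(\delta,\delta')$ detects both pieces, so this kernel is $\ker\delta\cap\ker\delta'$.

Thus $E_0$ is a complement of $\ker\delta\cap\ker\delta'$. It contains $\rho_1E_0=E$, and likewise $E'$. The projector $R$ is a polynomial in $\rho_1$, so $R$ and $R'$ lie in the commutative Hecke algebra. Hence $RR'$ projects onto $\ker\delta\cap\ker\delta'$ with kernel $E+E'$. Comparing dimensions, we get $E_0=E+E'$.
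\end{proof}

\section{Periods of Eisenstein series and the dilogarithm}\label{periods}

From now on we are in the situation of Theorem \ref{closed}. For a nonzero row $w=(w_1,w_2)\in V^*_\R$, choose $g\in\SL_2(K_\R)$ with second row $w$. Put $\omega_w=g^*dx$ and $h_w=g^*(y^r)$. These do not depend on $g$. We set $\omega_0=0$ and $h_0=0$. The form $\omega_w$ is closed, and $\gamma^*\omega_w=\omega_{w\gamma}$. Moreover $r\omega_w=\pm{*}dh_w$, with a fixed sign. Both $\omega_w$ and $h_w$ are homogeneous of degree $-2r$ in $w$.

Let $\psi$ be a test function of mean zero on $V^*$. Define $\omega_\psi=\lim_t\sum_{\|w\|\le t}\psi(w)\omega_w$, and define $h_\psi$ likewise. The function $\psi$ is a linear combination of nontrivial characters $\chi$ of a lattice $W$, extended by zero. If $b\in W$ and $\chi(b)\neq1$, summation by parts gives
\begin{equation}\label{parts}
(1-\chi(b))\,\omega_\chi=\sum_{w\in W}\chi(w)(\omega_w-\omega_{w-b}).
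\end{equation}
This series converges absolutely and locally uniformly, with all its derivatives. So the limits exist and do not depend on the norm. The form $\omega_\psi$ is closed. If $\psi$ is $\Gamma$-invariant, so are $\omega_\psi$ and $h_\psi$.

\begin{lemma}\label{cusp}
Put $\omega'_w=\omega_w$ if $w_1\neq0$, and $\omega'_w=0$ otherwise. For $z$ bounded and $y\ge1$, we have $\sum_{w\in W}|\omega'_w-\omega'_{w-b}|\ll y^{-r}$, in the Euclidean norm. Moreover
\[
\omega_\psi=\sum_{w_1=0}\psi(w)\omega_w+O(y^{-r}),\qquad h_\psi=O(y^r).
\]
\end{lemma}

\begin{proof}
The coefficients of $\omega_w$, and also $y^{-r}h_w$, are smooth homogeneous functions of degree $-2r$ of the vector $u=(w_1z+w_2,\,w_1y)$. So $|\omega_w|\ll|u|^{-2r}$. If $|w_1|>2|b_1|$, then $|\omega_w-\omega_{w-b}|\ll y|u|^{-2r-1}$. For fixed $w_1\neq0$ and $k>r$, we have $\sum_{w_2}|u|^{-k}\ll(|w_1|y)^{r-k}$. We use the first bound for the finitely many $w_1$ with $|w_1|\le2|b_1|$, and the second for the others. This gives the first assertion. The others follow by \eqref{parts} and its analogue for $h$.
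\end{proof}

By equivariance under $\SL_2(K)$, the lemma applies at every cusp.

\begin{prop}\label{period}
Let $v_1,v_2$ be a basis of $V$, and let $a=(a_1,a_2)\in(K/\sO)^2$ be nonzero. Put $x_j=w(v_j)$. Let $\chi_a$ be the character $e(a_1x_1+a_2x_2)$ of the lattice $W=\{w:x_1,x_2\in\sO\}$. Let $f$ be the geodesic or the triangle attached to $v_1,v_2$ in the introduction. Then $\int_f\omega_{\chi_a}$ converges absolutely, and
\[
\int_f\omega_{\chi_a}=
\begin{cases}
4\pi^2\det(v_1,v_2)\,\overline{B_1}(a_1)\overline{B_1}(a_2)&\text{if }r=1,\\
4\pi^2|d_K|^{-1}|\det(v_1,v_2)|^2\,\sL(a_1,a_2)&\text{if }r=2.
\end{cases}
\]
\end{prop}

\begin{proof}
Write $\Delta=\det(v_1,v_2)$. Suppose first that $r=1$. Changing the sign of $v_1$ if necessary, assume $\Delta<0$. The matrix with columns $v_2,v_1$ maps the imaginary axis onto $f$. The pullback of $\omega_w$ is
\[
-\Delta\,\frac{2x_1x_2\,y\,dy}{(x_1^2+y^2x_2^2)^2}
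=-2\Delta\,y\,dy\int_0^\infty x_1\exp(-tx_1^2)\,x_2\exp(-ty^2x_2^2)\,t\,dt.
\]
By \eqref{parts} we may sum under the integral sign. The functions $\theta_j(t)=\sum_{x\in\Z}x\,e(a_jx)\exp(-tx^2)$ decrease rapidly at $\infty$, and also at $0$ by Poisson's formula. We get $\int_f\omega_{\chi_a}=-\Delta\int_0^\infty\theta_1\int_0^\infty\theta_2$. Finally $\int_0^\infty\theta_j=\sum_{x\neq0}e(a_jx)/x=-2\pi i\,\overline{B_1}(a_j)$.

Suppose now that $r=2$, and put $x_0=-x_1-x_2$. The integral of $\omega_w$ over $f$ is the signed area of the vertical projection of $gf$. Two sides of this triangle are $-\Delta/(x_0x_1)$ and $\Delta/(x_0x_2)$. Hence
\begin{equation}\label{area}
\int_f\omega_w=\frac{|\Delta|^2}2\,\frac{\im(\bar x_1x_2)}{|x_0x_1x_2|^2},
\end{equation}
and the integral is zero if some $x_j$ vanishes. At a vertex of $f$, placed at $\infty$, the forms $\omega_w$ with $w_1=0$ restrict to zero on $f$. So Lemma \ref{cusp} shows that \eqref{parts} converges absolutely in $L^1(f)$.

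Let $\mathsf A=\sqrt{|d_K|}/2$ be the area of $\C/\sO$. Its Green function $\lambda$, with singularity $\log|z|$ and mean zero, has Fourier series $-\frac{\mathsf A}{2\pi}\sum_{x\in\sO-\{0\}}e(xz)|x|^{-2}$. Put
\[
I(a_0,a_1,a_2)=\int_{\C/\sO}\lambda(z+a_0)\,d\lambda(z+a_1)\wedge d\lambda(z+a_2).
\]
This function is alternating, by Stokes' formula. It is invariant under a common translation or change of sign of the $a_j$. It is continuous where $a_1\neq a_2$, hence wherever the $a_j$ are not all equal.

The function $I(0,a_1,a_2)$ is integrable. Its Fourier coefficient at $(x_1,x_2)$ is $-\frac{\mathsf A^2}{2\pi}\im(\bar x_1x_2)|x_0x_1x_2|^{-2}$, which is proportional to \eqref{area}. Therefore $(1-\chi_a(b))I(0,a_1,a_2)$ has an absolutely convergent Fourier series, which represents it at every $a\neq0$. With \eqref{parts}, this gives
\[
\int_f\omega_{\chi_a}=-\frac{\pi|\Delta|^2}{\mathsf A^2}\,I(0,a_1,a_2).
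\]
The next lemma concludes the proof.
\end{proof}

\begin{lemma}
For $a_1,a_2\in K/\sO$, we have $I(0,a_1,a_2)=-\pi\sL(a_1,a_2)$.
\end{lemma}

\begin{proof}
For distinct complex numbers $p_j$, we have
\[
\int_\C\log|z-p_0|\;d\log|z-p_1|\wedge d\log|z-p_2|=-\pi\mathcal D\Big(\frac{p_2-p_0}{p_1-p_0}\Big).
\]
Indeed we may take $p_1=0$ and $p_2=1$. Both sides are then continuous in $p_0$, vanish at infinity, and have Laplacian $2\pi\im(p_0)|p_0(1-p_0)|^{-2}$.

We pull this formula back by $\wp$, which has degree $2$. Up to a constant, $\log|\wp(z)-\wp(u)|$ is equal to $\lambda(z+u)+\lambda(z-u)-2\lambda(z)$. Constants do not contribute to the integral. Extend $I$ trilinearly to divisors and put $\partial(u)=(u)+(-u)-2(0)$. We obtain
\[
I(\partial(u_0),\partial(u_1),\partial(u_2))=-2\pi\mathcal D\Big(\frac{\wp(u_2)-\wp(u_0)}{\wp(u_1)-\wp(u_0)}\Big),
\]
both sides being zero in the degenerate cases.

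Take $u_j=a_j+x$, with $a_0=0$, and average over $x\in H$. The left side is a combination of the terms $I(\varepsilon_0u_0,\varepsilon_1u_1,\varepsilon_2u_2)$, with $\varepsilon_j\in\{0,\pm1\}$. The terms with three equal $\varepsilon_j$ contribute $2I(0,a_1,a_2)$.

If exactly two $\varepsilon_j$ are equal, a translation turns the term into $\pm I(u,u',u''+kx)$, with $u,u',u''\in2H$ fixed and $k\in\{\pm1,\pm2\}$. The last argument is uniformly distributed on $kH$. The symmetry $z\mapsto u+u'-z$ preserves $kH$ and changes the sign of $I(u,u',z)$. So the average is zero.

If the $\varepsilon_j$ are distinct, the term is $\pm I(a_i+x,-a_j-x,0)$. It changes sign under $x\mapsto-a_i-a_j-x$, so its average is zero too.
\end{proof}

\section{Eisenstein cycles in rank two}

Let $\psi$ be a $\Gamma$-invariant test function of mean zero. Define $\sG_\psi$ by the formula of Theorem \ref{closed}, with the coefficients
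\[
G_\psi(f)=\int_f\omega_\psi,\qquad Z_\psi(t,\alpha)=\sum_{\ker w=\alpha}\psi(w)\area_w(t).
\]

\begin{prop}\label{stokes}
The class $\sG_\psi$ lies in $E\otimes\C$. Its boundary is $\sum_{t\bmod\Gamma}\sum_{\alpha\in t}Z_\psi(t,\alpha)(\alpha)$.
\end{prop}

\begin{proof}
Let $\eta$ be a cuspidal harmonic $1$-form, possibly zero. It is closed and coclosed, and it decreases exponentially at the cusps. So a primitive $u$ of $\eta$ on $\tH$ has a limit at each cusp. Apply Stokes' formula to a cell truncated by horospheres, and let these tend to the vertices. By Lemma \ref{cusp},
\begin{equation}\label{cell}
\int_t\eta\wedge\omega_\psi=\sum_f\int_fu\,\omega_\psi+\sum_\alpha u(\alpha)Z_\psi(t,\alpha).
\end{equation}
For $u=1$ we get $\sum_fG_\psi(f)+\sum_\alpha Z_\psi(t,\alpha)=0$. Each face belongs to two cells, with opposite orientations. Hence the marked vertices cancel in $\delta\sG_\psi$, which gives the boundary formula.

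Now choose in \eqref{cell} the primitive that vanishes at $m(t)$, and sum over $t$. The two primitives used on a face differ by the constant $\int_{m(t)}^{m(t_f)}\eta$. Therefore
\[
\int_{\sG_\psi}\eta=\int_{\Gamma\backslash\tH}\eta\wedge\omega_\psi=\pm\frac1r\int_{\Gamma\backslash\tH}d(h_\psi\,{*}\eta)=0,
\]
because $h_\psi$ has moderate growth. We conclude by Theorem \ref{eigen}.
\end{proof}

\begin{prop}\label{compare}
Let $b=\sum b_P\langle P\rangle$ be a cuspidal divisor of degree zero, and let $\psi=\sum b_P\phi_P$. Then $\psi$ has mean zero, and $\sG_\psi$ is the product of $\sE(b)$ by a nonzero constant independent of $b$.
\end{prop}

\begin{proof}
Each $\phi_P$ has mean $N^{-4r}$, whence the first assertion. As $N\ge3$, the stabilizer of the cusp $D=\ker w$ is the unipotent group $1+N\Hom(L/L\cap D,L\cap D)$. So the cross-section of this cusp has volume $c_0\Nm(w)^{-2}$ for $\omega_w$, with $c_0>0$ independent of $w$. By Proposition \ref{stokes},
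\[
\delta\sG_\psi=c_0\sum_{w\bmod\Gamma}\psi(w)\Nm(w)^{-2}\langle w\rangle.
\]

If $w\in P+N\Hom(L,PL)$, then $wL=\fc PL$ for an integral ideal $\fc$ prime to $N$. For given $\fc$, such a row amounts to a line $D$ with the same summand $C$ as $\ker P$, together with an isomorphism of pairs from $L/L\cap D$ to $\fc(L/L\cap\ker P)$. This isomorphism is unique when it exists, as $N\ge3$. By \eqref{levi}, each $\fc$ thus corresponds to exactly one orbit of rows, and $\langle w\rangle=(T_\fc^{-1}\otimes T_\fc)\langle P\rangle$.

So $\delta\sG_\psi=c_0N^{-2r}\kappa^{-1}\Lambda b$. The result follows from Proposition \ref{boundary}, since $\delta$ is injective on $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
The function $\psi_Q$, extended by zero outside $L^*$, is $\Gamma$-invariant and has mean zero. Let $v_1,v_2\in L$ be independent. They generate a sublattice of index $k=|\det(v_1,v_2)|^r/\Nm(L)$. By orthogonality of characters,
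\[
1_{L^*}(w)\sum_{u\in Q}e(w(u))=\frac1k\sum_{a_1v_1+a_2v_2\in Q}\chi_a(w).
\]
Proposition \ref{period} gives $\int_f\omega_{\psi_Q}=G_Q(f)$. Hence $\sG_Q=\sG_{\psi_Q}$. This class is real, and it lies in $E$ by Proposition \ref{stokes}.

In Proposition \ref{compare} we may take all the $P$ in $L^*$. By Fourier inversion, $\psi$ is then a linear combination of the $\psi_Q$. As the classes $\sE(b)$ fill $E$, the $\sG_Q$ span $E$.
\end{proof}

\begin{remark}\label{recover}
Let $L=\Z^2$ and let $N\ge3$ be odd. We work at level $2N$. Take the tessellation by the $\Gamma(2)$-translates of the triangles $(-1,1,\infty)$ and $(-1,0,1)$, marked at $\infty$ and at $0$. For integers $x,y$ with $x-y$ odd, let $\psi$ be the restriction of $1_{(x,y)+N\Z^2}-N^{-2}1_{\Z^2}$ to the rows with $w_1+w_2$ odd.

Then $Z_\psi$ vanishes at the unmarked vertices. Only the translates of the edge $(-1,1)$ separate cells with different marks. So $\sG_\psi$ is a combination of the symbols $\{g0,g\infty\}$, $g\in\Gamma(2)$. By the proof of Proposition \ref{period}, the coefficient of $\{0,\infty\}$ is
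\[
\int_{-1}^1\omega_\psi=\frac{\pi^2}{2N^2}\cot\frac{\pi(y-x)}{2N}\cot\frac{\pi(x+y)}{2N}.
\]
The other coefficients are obtained by replacing $(x,y)$ by $(x,y)g$. This is $-2\pi^2/N^2$ times the function $F$ of \cite{BM}. Hence the images of these classes at level $N$ are, up to a constant, the cycles of Banerjee and Merel.
\end{remark}

\end{document}
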